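\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Obf}{\mathcal{O}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{The Complexity of Truthful Approximation for Packing Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study truthful welfare maximization in packing problems, where valuations are additive and the feasible sets form a public downward-closed family. Dughmi and Roughgarden proved that every such problem with a fully polynomial approximation scheme also has one that is truthful in expectation. Is an ordinary approximation scheme, or a constant-factor approximation, enough to obtain a good truthful mechanism?

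Our main result is that it is not, even for a single agent. We consider independence systems of rank quotient at least $1-\eps$, on which the greedy algorithm obtains a $1-\eps$ fraction of the optimum. First, when the system has $n$ elements and is given by an independence oracle, every truthful-in-expectation mechanism with $q$ queries has approximation ratio $\Omega(\sqrt{\eps n/\log(qn)})$. A deterministic polynomial-time mechanism achieves ratio $O(1+\sqrt{\eps n})$, so this is nearly tight for every $\eps\le 1/2$. Second, the separation persists without oracles. Assuming indistinguishability obfuscation and an injective pseudorandom generator, there is an explicitly represented packing problem that has an approximation scheme but no polynomial-time truthful-in-expectation mechanism with ratio $n^{1/100}$.
\end{abstract}

\section{Introduction}

The VCG payments make any exact algorithm for welfare maximization truthful. For approximation algorithms no such general recipe is available, and much of algorithmic mechanism design is devoted to finding out which algorithmic guarantees can be matched by a truthful mechanism. One would hope that an algorithm which is \emph{almost} exact can be made truthful at a small cost.

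The strongest support for this hope comes from packing problems. An instance consists of a ground set of $n$ elements and a public, downward-closed family of feasible subsets. Each agent has a private nonnegative value for each element, and the goal is a feasible set of maximum total value. Knapsack, matching and set packing all have this form. An agent may care about many elements, so types are multi-dimensional. Still, a type is only a list of $n$ numbers and can be read in full.

Two general theorems produce truthful-in-expectation mechanisms for packing problems. Lavi and Swamy~\cite{LS11} match any approximation guarantee that is proved against an efficiently solvable linear relaxation. Dughmi and Roughgarden~\cite{DR14} need no relaxation, and convert any fully polynomial approximation scheme (FPTAS) into a truthful one. Neither theorem covers a problem that only has a polynomial-time approximation scheme (PTAS), or a constant-factor algorithm with a combinatorial analysis. To our knowledge it has remained open whether such problems always admit good truthful mechanisms. The known impossibility results concern either valuations with exponentially many parameters~\cite{DuV11}, or black-box transformations of algorithms that are far from optimal in the worst case~\cite{CIL12,GLT19}.

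\subsection{Our Results}

We answer this question in the negative, for one of the oldest approximation algorithms. Call a feasibility constraint an \emph{$\eps$-near-matroid} if the maximal feasible subsets of any given set have the same size up to a factor $1-\eps$. On such a constraint the greedy algorithm obtains a $1-\eps$ fraction of the optimum~\cite{J76,KH78}.

As an illustration, suppose that a broadcaster sells advertising slots to one agency, and has a program that checks whether a given set of slots can be scheduled. The broadcaster knows that accepting slots in order of value is always within one percent of optimal. It would like a pricing rule under which the agency reports its true values. Our results say that every efficient rule with this property, if it must work for all such programs, sometimes obtains only an $n^{-1/2+o(1)}$ fraction of the optimal value.

More precisely, our first result (Theorem~\ref{thm:oracle}) is that a truthful-in-expectation mechanism for $\eps$-near-matroids that makes $q$ feasibility queries has ratio $\Omega(\sqrt{\eps n/\log(qn)})$. A simple deterministic mechanism has ratio $O(1+\sqrt{\eps n})$ (Theorem~\ref{thm:upper}). For polynomial $q$, the optimal ratio is therefore determined up to a factor $O(\sqrt{\log n})$ for every $\eps\le1/2$. Taking $\eps=1/\log n$ gives a problem with a PTAS whose truthful ratio is $n^{1/2-o(1)}$. The loss remains polynomial even for $\eps=n^{-0.99}$. Since a call to the greedy algorithm costs $n$ queries, this also rules out black-box reductions that are given an algorithm of this accuracy together with a feasibility oracle. The same proof shows that no efficiently solvable convex relaxation comes close to certifying the greedy guarantee (Corollary~\ref{cor:relax}).

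Our second result (Theorem~\ref{thm:explicit}) removes the oracle. The constraint is now given by a Boolean circuit, promised to describe an $n^{-1/100}$-near-matroid, and the mechanism may use this circuit in any way it likes. Under a cryptographic assumption, no polynomial-time truthful-in-expectation mechanism has ratio $n^{1/100}$. Under that assumption, then, the theorem of Dughmi and Roughgarden becomes false when FPTAS is replaced by PTAS.

Our starting point is the argument of Gergatsouli, Lucier, and Tzamos~\cite{GLT19}. They plant two overlapping sets $S$ and $T$, neither of which can be found from the other. The mechanism cannot serve one of the two types well, so incentive compatibility prevents it from serving the other well. Because the planting is invisible, this loss carries over to instances where nothing was planted.

It may seem that this argument is useless against a near-optimal algorithm. It relies on the algorithm failing badly on one of the two types, and our algorithm never misses more than an $\eps$ fraction of the value. Indeed, one planted pair forces a loss of only about $\eps$. We therefore arrange for the argument to apply to its own conclusion. Our two sets are almost identical, and the planted instance looks like one matroid from $S$ and like a slightly more permissive matroid of the same form from $T$. We link $O(\eps^{-1}\log n)$ matroids in this way. Along the chain the optimum grows by a polynomial factor, while the value obtained by the mechanism essentially cannot more than double.

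\subsection{Further Related Work}

Chawla, Immorlica, and Lucier~\cite{CIL12} gave the first impossibility result for black-box reductions, for single-parameter agents. Pass and Seth~\cite{PS14} used cryptography to extend it to transformations with access to the feasibility constraint. The closest result to ours is the loss of about $n^{1/4}$ proved in~\cite{GLT19} for one additive agent and a downward-closed constraint. There the constraint cannot be queried, and the algorithm has no worst-case guarantee. On the other hand, that result holds for expected welfare under a product prior, whereas ours concern worst-case ratios.

For combinatorial auctions with submodular valuations and value queries, Dobzinski~\cite{D11} separated universally truthful mechanisms from algorithms. Dughmi and Vondr\'ak~\cite{DuV11} did the same for truthfulness in expectation. The idea of compounding a small gap over many scales appears in their proof, which passes through a hierarchy of valuations offered the same menu. Our chain instead passes through different feasibility constraints, which the mechanism is free to treat in unrelated ways. Dobzinski and Vondr\'ak~\cite{DoV12} used list-decodable codes to turn these oracle bounds into computational hardness, and we use list decoding for a similar purpose. See Qiu~\cite{Q26} for recent lower bounds on dominant-strategy auctions. In all of these works the difficulty lies in non-additive valuations.

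The matroids in our chain have one hidden set of low rank, as in the lower bounds of Goemans, Harvey, Iwata, and Mirrokni~\cite{GHIM09} and of Svitkina and Fleischer~\cite{SF11}. The use of a pseudorandom generator to disable a branch of an obfuscated program is due to Sahai and Waters~\cite{SW14}. Our upper bound takes the better of two simple ranges, in the style of Dobzinski, Nisan, and Schapira~\cite{DNS10}.

\section{Model}
\label{sec:model}

After the definitions in this section, we prove the lower bound for oracles in Section~\ref{sec:oracle} and the lower bound for circuits in Section~\ref{sec:explicit}. Section~\ref{sec:upper} gives the upper bound, and Section~\ref{sec:conclusion} lists open questions.

\subsection{Preliminaries}

A \emph{feasibility constraint} on a ground set $U$ of size $n\ge2$ is a nonempty family $\F\subseteq 2^U$ that is closed under taking subsets. An agent's type is a vector $v$ of nonnegative integers indexed by $U$ and written in binary. The agent's value for a set $X$ is $v(X)=\sum_{e\in X}v_e$. The welfare of $X$ is the sum of the agents' values, and $\OPT$ is the maximum welfare of a set in $\F$.

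A mechanism receives the reported types and outputs a possibly random set $X\in\F$, along with payments. It has \emph{ratio} $\alpha$ if its expected welfare is at least $\OPT/\alpha$ on every instance. Our lower bounds use one agent. They extend to more agents by giving the others value zero.

\subsection{Special Case: Near-Matroids}

\begin{definition}
A constraint $\F$ is an $\eps$-near-matroid if $|X|\ge(1-\eps)|Z|$ whenever $X$ is a maximal feasible subset of a set $Y\subseteq U$ and $Z$ is a feasible subset of $Y$.
\end{definition}

These are the independence systems of rank quotient at least $1-\eps$. The case $\eps=0$ is that of matroids. The greedy algorithm scans the elements in decreasing order of total value and keeps each one that preserves feasibility.

\begin{theorem}[\cite{J76,KH78}]
\label{thm:greedy}
On an $\eps$-near-matroid, the greedy algorithm obtains welfare at least $(1-\eps)\OPT$.
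\end{theorem}

If $\eps=\eps(n)$ tends to zero, this gives a PTAS. For a target accuracy $\eta$, run the greedy algorithm when $\eps(n)\le\eta$, and use exhaustive search for the finitely many remaining values of $n$.

\subsection{Incentive Constraints}

A mechanism is \emph{truthful in expectation} if, for every instance and all reports of the others, each agent maximizes expected value minus expected payment by reporting the true type. This includes deterministic and universally truthful mechanisms.

Fix the constraint, and let $X$ and $X'$ be the outputs when a single agent reports $v$ and $v'$. Adding the two incentive constraints cancels the payments and gives
\begin{equation}
\label{eq:wmon}
\E[v(X)]+\E[v'(X')]\ \ge\ \E[v(X')]+\E[v'(X)].
\end{equation}
An allocation rule satisfying \eqref{eq:wmon} is called \emph{weakly monotone}. We use no other consequence of truthfulness.

\subsection{Access to the Feasibility Constraint}

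In the \emph{oracle model}, the mechanism knows $U$ and $\eps$ and may ask whether any set belongs to $\F$. It has query complexity $q\ge1$ if it makes at most $q$ queries in expectation on every instance. Its computation is unrestricted.

In the \emph{explicit model}, the input includes a Boolean circuit that decides membership in $\F$, and the mechanism must run in expected time polynomial in the length of the input. Here we need the following assumption. Indistinguishability refers to circuits of size polynomial in the security parameter $\theta$.

\begin{assumption}
\label{ass:crypto}
The following two objects exist.
\begin{enumerate}
\item An indistinguishability obfuscator. This is a randomized polynomial-time algorithm $\Obf$ that, given $1^\theta$ and a circuit, always outputs a circuit computing the same function. If two circuits of equal size $\mathrm{poly}(\theta)$ compute the same function, their obfuscations are indistinguishable.
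\item An injective pseudorandom generator $g:\{0,1\}^\theta\to\{0,1\}^{2\theta}$.
\end{enumerate}
\end{assumption}

Obfuscators have been constructed from well-studied hardness assumptions~\cite{JLS21}. The generator exists if one-way permutations do.

\section{A Lower Bound for Independence Oracles}
\label{sec:oracle}

\begin{theorem}
\label{thm:oracle}
There is a constant $c>0$ such that the following holds for all $n$, $q$ and $\eps\in(0,1/2]$. Every truthful-in-expectation mechanism for $\eps$-near-matroids with query complexity $q$ has ratio at least $c\sqrt{\eps n/\log(qn)}$, even for a single agent.
\end{theorem}

We first outline the proof. Consider the matroid that allows at most $N$ elements in total, and at most $r$ elements of a random set $S$ of size $N$. The agent wants exactly the elements of $S$. We track how many of them the mechanism allocates as $r$ climbs from a small value $r_0$ up to $N$. At the bottom it allocates at most $r_0$. Three steps show that almost nothing is gained on moving from $r$ to $r'\approx(1+\eps/2)r$.

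In the first step, we change a tiny fraction of $S$ to obtain a set $T$. We then merge the matroids for $(S,r)$ and $(T,r')$ into a single hybrid constraint, which is an $\eps$-near-matroid (Lemma~\ref{lem:near}).

In the second step, we show that a mechanism given the type $S$ sees only the first matroid, and a mechanism given the type $T$ sees only the second (Lemmas~\ref{lem:quiet} and~\ref{lem:chernoff}). The reason is that a large subset of $S$, chosen without knowledge of $T$, contains many elements of $S\setminus T$. The hybrid uses these elements to recognize which side a query came from.

In the third step, we apply truthfulness to the hybrid (Lemma~\ref{lem:ic}). Almost everything allocated to the type $T$ is also wanted by the type $S$. If $S$ has much higher stakes, then $T$ cannot receive noticeably more than $S$. Lemma~\ref{lem:chain} sums these inequalities along the chain.

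\medskip

We now give the details. The definitions below and Lemmas~\ref{lem:near}--\ref{lem:ic} will be reused in Section~\ref{sec:explicit}, so we leave the parameters free for the moment. They are integers $N>r_0$ and $K\ge2$, and a number $\ell$ with
\[
1\le \ell\le \eps r_0/2 .
\]
The ground set contains $[N]\times\mathbb{Z}_K$, which we view as $N$ rows of $K$ elements. A \emph{transversal} is a set consisting of exactly one element from each row. For a transversal $S$ and $\Delta\in\mathbb{Z}_K^N$, let $S+\Delta$ be the transversal obtained by shifting the element in each row $i$ by $\Delta_i$. Define the matroid
\[
M(S,r)=\{X\subseteq U:\ |X|\le N,\ |X\cap S|\le r\}.
\]

Let $r_{j+1}=\min\{N,\ r_j+\lfloor \eps r_j/2\rfloor\}$, and let $k\le N$ be the first index with $r_k=N$. Since $\eps r_j/2\ge\ell\ge1$, for all $j<k$ we have
\begin{equation}
\label{eq:ladder}
r_j\ge(1+\eps/4)^j\,r_0
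\qquad\text{and}\qquad
r_{j+1}+\ell\le(1+\eps)r_j .
\end{equation}
The stakes at level $j$ are $\lambda_j=n^{2(k-j)}$. These numbers have polynomially many bits.

For $j<k$ and transversals $S,T$, the \emph{hybrid} $H_j(S,T)$ consists of the sets $X$ with $|X|\le N$ that satisfy at least one of the following conditions:
\begin{enumerate}
\item[(i)] $|X\cap S|\le r_j$ and $|X\cap(T\setminus S)|\le\ell$;
\item[(ii)] $|X\cap T|\le r_{j+1}$ and $|X\cap(S\setminus T)|\le\ell$;
\item[(iii)] $|X\cap(S\cup T)|\le r_j$.
\end{enumerate}

\begin{lemma}
\label{lem:near}
For all $j<k$ and all $S,T$, the hybrid $H_j(S,T)$ is an $\eps$-near-matroid.
\end{lemma}

\begin{proof}
Each condition is preserved under taking subsets. Write $W=S\cup T$. Conditions (i)--(iii) depend only on $X\cap W$, and each implies $|X\cap W|\le r_{j+1}+\ell$.

Let $X$ be a maximal feasible subset of $Y$, and let $Z\subseteq Y$ be feasible. If $|X|=N$ or $X=Y$, then $|X|\ge|Z|$. Otherwise maximality forces $X\supseteq Y\setminus W$, so some element of $Y\cap W$ is missing from $X$. That element cannot be added, so $|X\cap W|\ge r_j$ by (iii). Thus $|X|\ge|Y\setminus W|+r_j$, while $|Z|\le|Y\setminus W|+r_{j+1}+\ell$. By \eqref{eq:ladder}, $|X|\ge|Z|/(1+\eps)\ge(1-\eps)|Z|$.
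\end{proof}

We next identify the queries that do not reveal the hybrid. Fix $j<k$. A set $X$ is \emph{quiet} for an ordered pair of transversals $(Z,Z')$ if either $|X|>N$, or both of the following hold:
\begin{enumerate}
\item[(a)] $|X\cap(Z'\setminus Z)|\le\ell$;
\item[(b)] if $|X\cap Z|>r_j$, then $|X\cap(Z\setminus Z')|>\ell$.
\end{enumerate}

\begin{lemma}
\label{lem:quiet}
The hybrid $H_j(S,T)$ agrees with $M(S,r_j)$ on every set that is quiet for $(S,T)$. It agrees with $M(T,r_{j+1})$ on every set that is quiet for $(T,S)$.
\end{lemma}

\begin{proof}
All three constraints reject sets of size greater than $N$, so assume $|X|\le N$.

Let $X$ be quiet for $(S,T)$. If $|X\cap S|\le r_j$, then (i) holds by (a). If $|X\cap S|>r_j$, then (i) and (iii) fail, and (ii) fails by (b).

Let $X$ be quiet for $(T,S)$. If $|X\cap T|\le r_{j+1}$, then (ii) holds by (a). If $|X\cap T|>r_{j+1}\ge r_j$, then (ii) and (iii) fail, and (i) fails by (b).
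\end{proof}

The next lemma is the only place where incentives enter. As in~\cite{GLT19}, we compare two types of which one is scaled up.

\begin{lemma}
\label{lem:ic}
Fix a constraint and a weakly monotone rule. Let $X$ and $X'$ be its outputs on the types $\lambda_j\one_S$ and $\lambda_{j+1}\one_T$. Then $\E|X'\cap S|\le\E|X\cap S|+1/n$.
\end{lemma}

\begin{proof}
Drop the nonnegative last term of \eqref{eq:wmon} and divide by $\lambda_j$. This gives
\[
\E|X'\cap S|\le\E|X\cap S|+n^{-2}\,\E|X'\cap T|\le\E|X\cap S|+1/n. \qedhere
\]
\end{proof}

For the rest of this section we set
\[
\ell=\lceil6\ln(2qn^3)\rceil,\qquad
r_0=\lceil40\ell/\eps\rceil,\qquad
N=\lfloor\sqrt{nr_0}/4\rfloor,\qquad
K=\lfloor n/N\rfloor .
\]
If $N\le r_0$, then $\eps n/\log(qn)=O(1)$ and Theorem~\ref{thm:oracle} is trivial. So assume $N>r_0$. Since $n/N\ge16N/r_0$, we then have $K-1\ge8N/r_0$. The $n-NK$ leftover elements belong to no transversal.

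At level $j$, let $\delta_j=4\ell/r_j$. Draw the coordinates of $\Delta$ independently, each equal to $0$ with probability $1-\delta_j$ and otherwise uniform in $\mathbb{Z}_K\setminus\{0\}$. Let $S$ be an independent uniform transversal, and let $T=S+\Delta$. Then $T$ is also uniform and independent of $\Delta$. Moreover $S=T-\Delta$, and $-\Delta$ has the same distribution as $\Delta$.

\begin{lemma}
\label{lem:chernoff}
For a fixed transversal $Z$ and a fixed set $X$, the probability that $X$ is not quiet for $(Z,Z+\Delta)$ is at most $2e^{-\ell/6}\le1/(qn^3)$.
\end{lemma}

\begin{proof}
Assume $|X|\le N$ and write $Z'=Z+\Delta$. The count $|X\cap(Z'\setminus Z)|$ is a sum of independent indicators, one per row, with mean at most $\delta_jN/(K-1)\le\ell/2$. By the Chernoff bound it exceeds $\ell$ with probability at most $e^{-\ell/6}$. If $|X\cap Z|>r_j$, then $|X\cap(Z\setminus Z')|$ is binomial with mean at least $4\ell$. It is at most $\ell$ with probability at most $e^{-\ell}$.
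\end{proof}

Now fix a weakly monotone rule for $\eps$-near-matroids with query complexity $q$. For $0\le j\le k$, let $V_j$ be the expected number of elements of $S$ that it outputs on the constraint $M(S,r_j)$ and the type $\lambda_j\one_S$, where $S$ is a uniform transversal. The next lemma does not require the outputs to be feasible.

\begin{lemma}
\label{lem:chain}
$V_k\le2V_0+2$.
\end{lemma}

\begin{proof}
Fix $j<k$ and draw $S$ and $T$ as above. Let $X$ and $X'$ be the outputs on $H_j(S,T)$ for the types $\lambda_j\one_S$ and $\lambda_{j+1}\one_T$. With the same respective types and coins, let $Y$ be the output on $M(S,r_j)$ and let $Y'$ be the output on $M(T,r_{j+1})$.

The run that produces $Y$ depends only on $S$ and the coins, so it is independent of $\Delta$. Condition on this run and apply Lemma~\ref{lem:chernoff} to each of its queries. There are at most $q$ queries in expectation, so all of them are quiet for $(S,T)$ except with probability $n^{-3}$. In that case, by Lemma~\ref{lem:quiet} and induction on the queries, the run on the hybrid is identical. Hence $\Pr[X\ne Y]\le n^{-3}$. The same argument with $T$ and $-\Delta$ gives $\Pr[X'\ne Y']\le n^{-3}$.

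The pair $(T,Y')$ is independent of $\Delta$, and each element of $T$ lies in $S$ with probability $1-\delta_j$. Applying Lemma~\ref{lem:ic} to each hybrid, which is a legal instance by Lemma~\ref{lem:near}, we obtain
\[
(1-\delta_j)V_{j+1}
\le\E|Y'\cap S|
\le\E|X'\cap S|+n^{-2}
\le\E|X\cap S|+n^{-1}+n^{-2}
\le V_j+2/n .
\]
Since $k\le N\le n/2$, iterating gives $V_k\prod_{j<k}(1-\delta_j)\le V_0+1$. By \eqref{eq:ladder},
\[
\sum_{j<k}\delta_j\le\frac{4\ell}{r_0}\cdot\frac{5}{\eps}\le\frac12 ,
\]
so the product is at least $1/2$.
\end{proof}

We can now finish the proof of Theorem~\ref{thm:oracle}. A mechanism outputs feasible sets, so $V_0\le r_0$ and hence $V_k\le4r_0$. At level $k$ the whole set $S$ is feasible and the type is $\one_S$, so $\OPT=N$. For some $S$ the ratio is therefore at least
\[
\frac{N}{4r_0}=\Omega\Big(\sqrt{n/r_0}\Big)=\Omega\Big(\sqrt{\eps n/\log(qn)}\Big).
\]
Note that $M(S,N)$ is the uniform matroid of rank $N$. The mechanism thus fails on a plain cardinality constraint with values in $\{0,1\}$.

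\medskip

The proof also shows that the method of~\cite{LS11} cannot be applied to near-matroids. A \emph{relaxation} assigns to each $\eps$-near-matroid $\F$ a compact convex set $Q_\F\subseteq[0,1]^U$ containing the indicator vectors of all feasible sets. Its \emph{gap} is the worst-case ratio of $\max_{x\in Q_\F}v\cdot x$ to $\OPT$.

\begin{corollary}
\label{cor:relax}
If a maximizer of $v\cdot x$ over $Q_\F$ can always be found with $q$ queries to $\F$, then the relaxation has gap $\Omega(\sqrt{\eps n/\log(qn)})$.
\end{corollary}

\begin{proof}
Find a maximizer $x$ and output each element $e$ with probability $x_e$. This rule is weakly monotone. If the gap is $\alpha$, then $V_0\le\alpha r_0$ and $V_k=N$. Now apply Lemma~\ref{lem:chain}.
\end{proof}

\section{A Lower Bound for Explicit Constraints}
\label{sec:explicit}

A mechanism that can read a circuit for the hybrid might recover both $S$ and $T$ from it. Obfuscation does not immediately prevent this, because it protects only circuits that compute the same function, and the hybrid differs from each matroid on many sets. Our solution is to generate the shift $\Delta$ from a short seed, in such a way that any set that is not quiet reveals the seed.

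\subsection{Construction}

Let $\theta$ be large, and let $p\le2\theta^{20}$ be the least prime with $p\ge\theta^{20}$. We identify the field $\mathbb{F}_p$ with $\{0,\dots,p-1\}$ and index the rows by $\mathbb{F}_p^3$. Set
\[
N=p^3,\quad K=p+1,\quad n=NK,\quad \eps=1/\theta,\quad r_0=\lceil N/\theta\rceil,\quad \eta=\theta^{-4},\quad \ell=2\eta N .
\]
Fix a set $I\subseteq\mathbb{F}_p$ of size $\lceil p/\theta^2\rceil$, and let $\delta=|I|/p$. Then $\theta^{-2}\le\delta\le2\theta^{-2}$. For large $\theta$ we have $1\le\ell\le\eps r_0/2$ and $\delta r_0\ge2\ell$. By \eqref{eq:ladder}, the chain has length $k=O(\theta\log\theta)$.

A seed $\sigma\in\{0,1\}^\theta$ defines the polynomial $P_\sigma(a)=\sum_{i=1}^\theta\sigma_ia^{i-1}$ over $\mathbb{F}_p$, and the shift
\[
\Delta_\sigma(a,b,c)=
\begin{cases}
P_\sigma(a)+1\in\mathbb{Z}_K\setminus\{0\} & \text{if } bP_\sigma(a)+c\in I,\\
0 & \text{otherwise.}
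\end{cases}
\]
A \emph{view} is a transversal $Z$ together with a sign. Given a view, write $Z_\sigma=Z\pm\Delta_\sigma$ with that sign. We say that a set $X$ \emph{exposes} $\sigma$ if $|X|\le N$ and
\[
|X\cap(Z_\sigma\setminus Z)|>\ell
\qquad\text{or}\qquad
\Big|\,|X\cap(Z\setminus Z_\sigma)|-\delta\,|X\cap Z|\,\Big|>\ell .
\]
Since $\delta r_0\ge2\ell$, a set that does not expose $\sigma$ is quiet for $(Z,Z_\sigma)$ at every level.

We use the list decoder of Guruswami and Sudan~\cite{GS99}. Given $L$ distinct points of $\mathbb{F}_p^2$ and integers $d\ge1$ and $t>\sqrt{dL}$, it lists all polynomials of degree at most $d$ that pass through at least $t$ of the points. It can be implemented in deterministic time polynomial in $p$.

\begin{lemma}
\label{lem:decode}
Given a view and a set $X$, one can compute in deterministic polynomial time a list $\mathcal{L}(X)$ of seeds that contains every seed exposed by $X$.
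\end{lemma}

\begin{proof}
Assume $|X|\le N$, since otherwise the empty list will do. For $a,u\in\mathbb{F}_p$, let $A(a,u)$ be the number of pairs $(b,c)$ such that, in row $(a,b,c)$, the set $X$ contains the element of $Z$ shifted by $\pm(u+1)$. Let $Y_a$ be the set of pairs $(b,c)$ such that $X$ contains the element of $Z$ in row $(a,b,c)$. Define
\[
B(a,u)=|\{(b,c)\in Y_a:\ bu+c\in I\}|-\delta|Y_a| .
\]
Call $(a,u)$ \emph{heavy} if $A(a,u)>\eta p^2$ or $|B(a,u)|>\eta p^2$.

There are few heavy points. We have $\sum_{a,u}A(a,u)\le|X|\le p^3$, so at most $p/\eta$ points are heavy because of $A$. For $u\ne u'$, the map $(b,c)\mapsto(bu+c,bu'+c)$ is a bijection of $\mathbb{F}_p^2$. The functions $\phi_u(b,c)=\one[bu+c\in I]-\delta$ are therefore orthogonal, and each has squared norm at most $p^2$. Since $B(a,u)=\langle\one_{Y_a},\phi_u\rangle$, Bessel's inequality gives $\sum_uB(a,u)^2\le p^4$ for every $a$. So at most $p/\eta^2$ points are heavy because of $B$. In total there are $L\le2p/\eta^2$ heavy points.

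For every seed $\sigma$,
\[
|X\cap(Z_\sigma\setminus Z)|\le\sum_aA(a,P_\sigma(a)),
\qquad
|X\cap(Z\setminus Z_\sigma)|-\delta|X\cap Z|=\sum_aB(a,P_\sigma(a)).
\]
If $X$ exposes $\sigma$, one of the two sums exceeds $2\eta p^3$ in absolute value. The points that are not heavy contribute at most $\eta p^3$ to it, and each heavy point contributes at most $p^2$. Hence $P_\sigma$ passes through more than $\eta p$ heavy points. Finally, $\eta^4p\ge\theta^4>2\theta$ implies $\eta p>\sqrt{\theta L}$. The list decoder, run on the heavy points with $d=\theta$, therefore finds $P_\sigma$.
\end{proof}

\subsection{Adapting the oracle lower bound}

Consider the packing problem in the explicit model whose instances are promised to be $n^{-1/100}$-near-matroids. It has a PTAS by Theorem~\ref{thm:greedy}.

\begin{theorem}
\label{thm:explicit}
Under Assumption~\ref{ass:crypto}, no truthful-in-expectation mechanism for this problem runs in expected polynomial time and has ratio $n^{1/100}$, even for a single agent.
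\end{theorem}

Fix a truthful-in-expectation mechanism that runs in expected polynomial time. Since $n=\Theta(\theta^{80})$, we have $\eps\le n^{-1/100}$ for large $\theta$, so all our matroids and hybrids satisfy the promise. All circuits below are padded to a common size $\mathrm{poly}(\theta)$ before they are obfuscated. We write $\Obf(\F)$ for an obfuscation of the natural circuit for $\F$.

Redefine $V_j$ to be the expected number of elements of $S$ allocated on the circuit $\Obf(M(S,r_j))$ and the type $\lambda_j\one_S$, for a uniform transversal $S$. For $j<k$, draw $S$ and $\sigma$ uniformly and independently, and let $T=S+\Delta_\sigma$. Draw one circuit $\Obf(H_j(S,T))$, and let $X$ and $X'$ be the outputs on this circuit for the types $\lambda_j\one_S$ and $\lambda_{j+1}\one_T$. The following lemma replaces the coupling in Lemma~\ref{lem:chain}.

\begin{lemma}
\label{lem:indist}
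For all large $\theta$ and all $j<k$,
\[
\big|\E|X\cap S|-V_j\big|\le1
\qquad\text{and}\qquad
\big|\E|X'\cap T|-V_{j+1}\big|\le1 .
\]
Moreover, $X'$ exposes $\sigma$ in the view $(T,-)$ with probability at most $1/N$.
\end{lemma}

\begin{proof}
We prove the two claims about $X'$. The claim about $X$ is proved identically, using the view $(S,+)$, the matroid $M(S,r_j)$ and the type $\lambda_j\one_S$.

In the experiments below we stop the mechanism after $n^2$ times the bound on its expected running time, and output $\emptyset$ if it has not finished. This makes each experiment run in strict polynomial time, and changes any probability by at most $n^{-2}$.

Note that $T$ is uniform and independent of $\sigma$. For $w\in\{0,1\}^{2\theta}$, let $\Pi_{T,w}$ be the following circuit.
\begin{quote}
On input $Y\subseteq U$, compute $\mathcal{L}(Y)$ in the view $(T,-)$. If some $\tau\in\mathcal{L}(Y)$ has $g(\tau)=w$, decide whether $Y\in H_j(T-\Delta_\tau,T)$. Otherwise decide whether $Y\in M(T,r_{j+1})$.
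\end{quote}
If $w$ is outside the image of $g$, this circuit computes $M(T,r_{j+1})$. If $w=g(\sigma)$, it computes $H_j(S,T)$. Indeed, $g$ is injective, so the first branch can be taken only with $\tau=\sigma$. The second branch is taken only when $Y$ does not expose $\sigma$, and then the two constraints agree on $Y$ by Lemma~\ref{lem:quiet}.

We run the mechanism on the type $\lambda_{j+1}\one_T$ with each of four circuits:
\begin{enumerate}
\item $\Obf(H_j(S,T))$;
\item $\Obf(\Pi_{T,w})$ with $w=g(\sigma)$;
\item $\Obf(\Pi_{T,w})$ with $w$ uniform;
\item $\Obf(M(T,r_{j+1}))$.
\end{enumerate}
Experiments 1 and 2 obfuscate equivalent circuits for every fixed $(T,\sigma)$. They are therefore indistinguishable even to a test that knows $T$ and $\sigma$. Experiments 2 and 3 can be simulated from $w$ alone, so by the security of $g$ they are indistinguishable to a test that knows $T$ and $w$. Experiments 3 and 4 obfuscate equivalent circuits except with probability $2^{-\theta}$, so they are indistinguishable to a test that knows $T$. The negligible errors are uniform in $j$, since the worst $j$ can be built into the test.

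Apply the test that accepts with probability $|X'\cap T|/N$, where $X'$ is the output of the experiment. Comparing experiments 1 and 4, and accounting for the time limit, gives
\[
\big|\E|X'\cap T|-V_{j+1}\big|\le N\big(2n^{-2}+\mathrm{negl}(\theta)\big)\le1 .
\]
Next apply the test that accepts if $\mathcal{L}(X')$ contains a preimage of $w$, taking $w=g(\sigma)$ in experiment 1. In experiment 3 it accepts with probability at most $2^{-\theta}$, so in experiment 1 it accepts with negligible probability. By Lemma~\ref{lem:decode}, it accepts there whenever $X'$ exposes $\sigma$. Without the time limit, that event therefore has probability at most $n^{-2}+\mathrm{negl}(\theta)\le1/N$.
\end{proof}

We now finish the proof of Theorem~\ref{thm:explicit}. The output $X'$ is feasible, so $|X'|\le N$. If it does not expose $\sigma$, then $|X'\cap(T\setminus S)|\le\delta N+\ell$. Hence $\E|X'\cap(T\setminus S)|\le\delta N+\ell+1$. Apply Lemma~\ref{lem:ic} to each fixed obfuscated circuit and average. Together with Lemma~\ref{lem:indist}, this gives
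\[
V_{j+1}
\le\E|X'\cap S|+\E|X'\cap(T\setminus S)|+1
\le V_j+\delta N+\ell+4
\le V_j+3N/\theta^2 .
\]
Since $V_0\le r_0$ and $k=O(\theta\log\theta)$, we get $V_k=O(N\log\theta/\theta)$. Every instance at level $k$ has $\OPT=N$. On one of them the ratio is thus $\Omega(\theta/\log\theta)$, which exceeds $n^{1/100}=O(\theta^{4/5})$ for large $\theta$.

\section{A Nearly Matching Upper Bound}
\label{sec:upper}

The dependence on $\eps$ and $n$ in Theorem~\ref{thm:oracle} cannot be improved, apart from the logarithm.

\begin{theorem}
\label{thm:upper}
For every $\eps\in(0,1/2]$ and any number of agents, there is a deterministic truthful mechanism for $\eps$-near-matroids that runs in polynomial time in the oracle model and has ratio at most $2+5\sqrt{\eps n}$.
\end{theorem}

\begin{proof}
Let $h=\lceil1/\eps\rceil-1$, so that $1/(2\eps)\le h<1/\eps$. The feasible sets of size at most $h$ form a matroid. To see this, let $X$ and $Z$ be two such sets with $|X|<|Z|$. If no element of $Z\setminus X$ could be added to $X$, then $X$ would be a maximal feasible subset of $X\cup Z$. This would give $|X|\ge(1-\eps)|Z|>|Z|-1$, a contradiction.

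Let $J=\lceil\sqrt{n/h}\rceil$. Before reading the reports, choose $B_1,\dots,B_J$ so that each $B_i$ is a maximal feasible subset of $U\setminus(B_1\cup\dots\cup B_{i-1})$. The range of the mechanism consists of these sets and all feasible sets of size at most $h$. The greedy algorithm is exact on a matroid, so we can maximize welfare over this fixed range in polynomial time. VCG payments then make the mechanism truthful.

Let $W$ be the welfare obtained, and let $O$ be an optimal set. The $h$ most valuable elements of $O$ (all of them, if $|O|<h$) are worth at most $W$ in total. Every other element of $O$ is thus worth at most $W/h$. The elements of $O$ in $B_1\cup\dots\cup B_J$ are worth at most $JW$. The remaining part $O'$ of $O$ was available when each $B_i$ was chosen, so $|B_i|\ge|O'|/2$ for all $i$. The sets $B_i$ are disjoint, so $|O'|\le2n/J$. Altogether,
\[
\OPT\le\Big(1+J+\frac{2n}{Jh}\Big)W\le\big(2+3\sqrt{n/h}\big)W\le\big(2+5\sqrt{\eps n}\big)W. \qedhere
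\]
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that an approximation scheme for a packing problem does not guarantee a truthful mechanism with a subpolynomial ratio. This holds unconditionally for independence oracles, and under a cryptographic assumption for explicit constraints. For near-matroids the best truthful ratio is $1+\sqrt{\eps n}$ up to a logarithmic factor. A general reduction with constant loss therefore needs an algorithm of accuracy about $1/n$, which an FPTAS provides and a PTAS need not.

Two questions remain for the explicit model. The first is whether the exponent in Theorem~\ref{thm:explicit}, which we have not optimized, can be raised to $1/2$. The second is whether a separation follows from an assumption such as $\mathrm{NP}\not\subseteq\mathrm{P/poly}$, ideally for a classical problem with no promise on its instances.

\end{document}
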